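\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Conway's fried potato problem for convex partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among all partitions of a planar convex body into $n$ convex pieces, equally spaced parallel cuts minimize the largest inradius of a piece. This was known for partitions obtained by successive cuts, and it settles K.~Bezdek's problem on convex partitions in the Euclidean plane. In every dimension and for every norm, we prove the same statement for regular partitions of arbitrary rank, which include all power diagrams and their iterated refinements. The statement fails if the pieces may overlap.
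\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex body} is a compact convex subset of $\R^d$ with non-empty interior. A \emph{convex partition} of a convex body $K$ is a finite family of convex bodies, called \emph{pieces}, which have pairwise disjoint interiors and union $K$.

Given $K$ and an integer $n$, we look for a convex partition into $n$ pieces whose largest inradius is as small as possible. The answer is known when the pieces are produced one hyperplane cut at a time. Its proof is an induction starting from the first cut, and a general convex partition has no first cut.

\subsection{Successive cuts and successive inradii}
The question for successive cuts is Conway's fried potato problem \cite[Problem C1]{CFG}. It was solved by A.~Bezdek and K.~Bezdek \cite{BB95}, who showed that $n-1$ equally spaced parallel cuts are optimal. In \cite{BB96} they extended this to the inradius $r_C$ relative to any convex body $C$. The optimal value is the \emph{$n$-th successive $C$-inradius} $r_C(K,n)$ (Definition \ref{def:successive}). Algorithms computing it for polygons are given in \cite{CFM,CS}.

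\subsection{Convex partitions}
K.~Bezdek \cite{B14} showed that, for every $m\ge1$, pieces $K_1,\dots,K_n$ obtained by successive cuts satisfy
\begin{equation}\label{eq:problem}
\max_i\, r_C(K_i,m)\ \ge\ r_C(K,mn).
\end{equation}
He asked \cite[Problem 7.2]{B14} whether \eqref{eq:problem} holds for the pieces cut out of $K$ by an arbitrary convex partition, or convex covering, of $\R^d$.

The bounds available beyond successive cuts come from subadditivity. Kadets \cite{K} proved that the Euclidean inradius is subadditive under convex coverings. Akopyan and Karasev \cite{AK} proved that $r_C$ is subadditive for all convex partitions in the plane, and in higher dimensions for their inductive partitions, which include power diagrams. For $m=1$ these results give $r_C(K)/n$ on the right of \eqref{eq:problem}. This is not sharp. In the Euclidean case, an equilateral triangle of inradius $1$ has $n$-th successive inradius $3/(2n+1)$, and for regular simplices the loss is a factor of order $\sqrt d$ when $n$ is large. As far as we know, \eqref{eq:problem} was open even for planar Voronoi partitions.

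We consider three questions.
\begin{enumerate}
\item[(1)] Does \eqref{eq:problem} hold for all convex partitions in the Euclidean plane?
\item[(2)] Does it hold for power diagrams, in every dimension and for every norm?
\item[(3)] Does it hold, like Kadets' theorem, for coverings of $K$ by convex sets?
\end{enumerate}

The answer to (1) is yes (Theorem \ref{thm:plane}). In particular, a planar convex body $K$ of inradius at least $\rho$ needs exactly
\[
1+\Big\lceil \frac{\text{minimal width of the inner parallel body of $K$ at distance $\rho$}}{2\rho}\Big\rceil
\]
pieces to be partitioned into convex bodies of inradius at most $\rho$ (Corollary \ref{cor:number}).

The answer to (2) is also yes. Theorem \ref{thm:regular} proves \eqref{eq:problem} for every centrally symmetric $C$ and every \emph{regular partition of rank $N$}, that is, every partition defined by the lexicographic maximum of affine maps $\R^d\to\R^N$. This class contains both power diagrams and successive cuts. For non-symmetric $C$ we obtain the weaker bound $r_C(K,2mn-1)$.

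The answer to (3) is no, by a factor approaching $\sqrt n$ in high dimension (Proposition \ref{prop:cover}).

We do not solve Bezdek's problem in full generality. We leave open the case of non-regular partitions when $d\ge3$ or $C$ is not an ellipse, the sharp bound for non-symmetric $C$, and the case of coverings of the whole space.

\subsection{Networks and reciprocal figures}
In both proofs, linear programming duality puts weights on the walls which block the largest ball inscribed in a piece. For a regular partition these weights define a Markov chain on the pieces. The number $n-1$ then comes from Foster's identity for electrical networks \cite{F}, in the form of an inequality for non-reversible chains (compare \cite{DS,GL}).

For an arbitrary planar partition we first pass to an optimal one. Its weights are in equilibrium, and they define a reciprocal figure in the spirit of Maxwell. We bound the length of this figure by a version of the perimeter inequality conjectured by Glazyrin and Mori\'c \cite{GM} and proved by Pinchasi \cite{P}; see also Akopyan and Glazyrin \cite{AG}. Here the number $n-1$ comes from Euler's formula.

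\subsection{Outline of the paper}
Section \ref{sec:prelim} recalls successive inradii and introduces regular partitions. Question (2) is answered in Section \ref{sec:regular}, question (1) in Section \ref{sec:plane}, and question (3) in Section \ref{sec:cover}.

\section{Successive inradii and regular partitions}\label{sec:prelim}

\subsection{Widths and inner parallel bodies}
Fix a convex body $C\subseteq\R^d$ containing the origin. If $C$ is centrally symmetric, we take the origin as its center. For a non-empty compact convex set $X$ and $u\in\R^d$, put
\[
h_X(u)=\max_{x\in X}\langle u,x\rangle,\qquad b_X(u)=h_X(u)+h_X(-u),\qquad w_C(X)=\min_{u\ne0}\frac{b_X(u)}{b_C(u)} .
\]
For a convex body $K$ and $\rho>0$, let $K\ominus\rho C=\{y\mid y+\rho C\subseteq K\}$. The \emph{$C$-inradius} $r_C(K)$ is the largest $\rho$ for which this set is non-empty. For $\rho<\rho'\le r_C(K)$ we have
\begin{equation}\label{eq:nested}
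(K\ominus\rho'C)+(\rho'-\rho)C\ \subseteq\ K\ominus\rho C,
\end{equation}
so $w_C(K\ominus\rho C)$ is strictly decreasing in $\rho$.

\begin{definition}[\cite{BB96,B14}]\label{def:successive}
For $n\ge 1$, the \emph{$n$-th successive $C$-inradius} $r_C(K,n)$ is the unique $\rho\in(0,r_C(K)]$ such that $w_C(K\ominus\rho C)=(n-1)\rho$.
\end{definition}

Equivalently, the rounded body $(K\ominus\rho C)+\rho C$ has $C$-width $n\rho$. One has $r_C(K,1)=r_C(K)$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For $\rho>0$, we have $\rho<r_C(K,n)$ if and only if $K\ominus\rho C\neq\emptyset$ and $w_C(K\ominus\rho C)>(n-1)\rho$.
\item[(ii)] The number $r_C(K,n)$ is non-increasing in $n$. It is the supremum of $r_C(Q,n)$ over the full-dimensional polytopes $Q\subseteq K$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from strict monotonicity. By (i), $r_C(K,n)$ is non-increasing in $n$, and as a function of $K$ it is monotone, translation invariant and homogeneous. If $0$ is an interior point of $K$ and $0<s<1$, there is a polytope between $sK$ and $K$. This proves (ii).
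\end{proof}

The next lemma is the easy half of the theorem of \cite{BB96}.

\begin{lemma}\label{lem:slabs}
There are $n-1$ equally spaced parallel hyperplanes which cut $K$ into pieces of $C$-inradius at most $r_C(K,n)$.
\end{lemma}

\begin{proof}
Let $n\ge2$ and $\rho=r_C(K,n)$. Choose a linear form $u$ with $u(C)=[c,c+1]$ and $u(K\ominus\rho C)=[a,a+(n-1)\rho]$, and cut along $u=a+\rho c+q\rho$ for $q=1,\dots,n-1$. Suppose that $y+\rho'C\subseteq K$ with $\rho'>\rho$. By \eqref{eq:nested}, the interval $u(y+\rho'C)$ lies in $[a+\rho c,\,a+\rho c+n\rho]$. Its length is $\rho'>\rho$, so one of the cuts passes through its interior.
\end{proof}

\subsection{Regular partitions of higher rank}
We order $\R^N$ lexicographically. Let $\Lambda_1,\dots,\Lambda_n\colon\R^d\to\R^N$ be distinct affine maps. For $i\ne j$, let $\ell_{ij}$ be the first component of $\Lambda_j-\Lambda_i$ which is not identically zero, and set
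\begin{equation}\label{eq:cells}
V_i=\{x\in\R^d\mid \ell_{ij}(x)\le0\text{ for all }j\ne i\}.
\end{equation}
Call $x$ \emph{generic} if no $\ell_{ij}$ vanishes at $x$. A generic point lies in $V_i$ exactly when $\Lambda_i(x)$ is the largest of the vectors $\Lambda_j(x)$. Hence the polyhedra $V_i$ cover $\R^d$ and have pairwise disjoint interiors.

\begin{definition}\label{def:regular}
The sets $K\cap V_i$ with non-empty interior form a convex partition of $K$. A partition of this form is called \emph{regular of rank $N$}. It is called \emph{regular} if it is regular of some rank.
\end{definition}

Each piece is the closure of its generic interior points. So the maps $\Lambda_i$ which contribute no piece can be discarded without changing the partition.

The regular partitions of rank one are the power diagrams. Higher rank gives the hierarchical affine partitions of \cite{AK}, among them all partitions by successive cuts. The description by a lexicographic extremum of vector-valued maps is the one used for subdivisions of point configurations in \cite[Section 3]{CCFL}.

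\begin{example}\label{ex:pinwheel}
The pinwheel partition of a square, with four rectangles around a central square, is not regular. Indeed, suppose that it were, and let $\lambda_i$ denote the components of the $\Lambda_i$ in the first coordinate where they do not all agree. Each difference $\lambda_j-\lambda_i$ vanishes on the common side of the pieces $i$ and $j$. The central square $0$ and any rectangle $j$ lie along the same side of another rectangle. Hence $\lambda_j-\lambda_0$ vanishes on two perpendicular lines, so all the $\lambda_i$ agree, a contradiction.
\end{example}

Raising the rank by one reduces \eqref{eq:problem} to the case $m=1$.

\begin{lemma}\label{lem:refine}
Let $K_1,\dots,K_n$ be a convex partition of $K$, and let $m_1,\dots,m_n\ge1$. Then $K$ has a convex partition into at most $m_1+\dots+m_n$ pieces of $C$-inradius at most $\max_i r_C(K_i,m_i)$. If the given partition is regular of rank $N$, the new one can be chosen regular of rank $N+1$.
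\end{lemma}

\begin{proof}
Cut each $K_i$ as in Lemma \ref{lem:slabs}, along hyperplanes $u_i=\gamma_{i,q}$ with $\gamma_{i,1}<\dots<\gamma_{i,m_i-1}$. If the given partition is defined by the maps $\Lambda_i$, then the new one is defined by the maps $\big(\Lambda_i,\ \sum_{p=1}^{q}(u_i-\gamma_{i,p})\big)$ for $0\le q<m_i$, as one checks at generic points.
\end{proof}

\section{Regular partitions in normed spaces}\label{sec:regular}

\subsection{A resistance inequality}
Let $I$ be a set with $k\ge2$ elements. Let $f_{ij}\ge0$, for $i,j\in I$, be numbers with $f_{ii}=0$ and $\sum_jf_{ij}=\sum_jf_{ji}$ for all $i$. Assume that the directed graph with arcs $\{(i,j)\mid f_{ij}>0\}$ is strongly connected. Define a linear map $L$ on $\R^I$ by
\[
(Lx)_i=\sum_jf_{ij}(x_i-x_j).
\]
Then $(L^Tx)_i=\sum_jf_{ji}(x_i-x_j)$, and
\begin{equation}\label{eq:sym}
L+L^T=\sum_{i,j}f_{ij}\,(e_i-e_j)(e_i-e_j)^T .
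\end{equation}
Both $L$ and $L^T$ kill the constant vectors and take values in $H=\{x\mid\sum_ix_i=0\}$. By \eqref{eq:sym}, $S=(L+L^T)/2$ is positive definite on $H$. So $L|_H$ has an inverse $Z\colon H\to H$. For $i\ne j$ put
\[
\varphi^{ij}=Z^T(e_i-e_j),\qquad R_{ij}=\langle e_i-e_j,\,Z(e_i-e_j)\rangle .
\]

When $f$ is symmetric, $R_{ij}$ is an effective resistance, and equality holds in (ii) below by Foster's theorem \cite{F}. The general case can be deduced from the comparison of a Markov chain with its symmetrization \cite{DS,GL}. We give a direct proof.

\begin{lemma}\label{lem:foster}
\begin{itemize}
\item[(i)] $\max_l\varphi^{ij}_l-\min_l\varphi^{ij}_l=R_{ij}$.
\item[(ii)] $\sum_{i\neq j}f_{ij}R_{ij}\le 2(k-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\varphi=\varphi^{ij}$, so that $L^T\varphi=e_i-e_j$. Suppose that $\varphi$ attains its maximum at some $l\neq i$. Since $\sum_{l'}f_{l'l}(\varphi_l-\varphi_{l'})\le0$, it also attains its maximum at every $l'$ with $f_{l'l}>0$. By strong connectivity the maximum is attained at $i$. In the same way the minimum is attained at $j$. Finally $\varphi_i-\varphi_j=R_{ij}$.

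(ii) By \eqref{eq:sym}, the sum equals $2\tr(ZS)$, where the trace is taken on $H$. On $H$ write $L=S^{1/2}(1+A)S^{1/2}$ with $A$ skew-symmetric. Then $\tr(ZS)=\tr\,(1+A)^{-1}$. The $k-1$ eigenvalues of $(1+A)^{-1}$ have the form $1/(1+\sqrt{-1}\,a)$ with $a$ real, so their real parts are at most $1$.
\end{proof}

\subsection{Rank one}

\begin{proposition}\label{prop:rankone}
Let $\lambda_1,\dots,\lambda_n$ be affine functions on $\R^d$, and let $X$ be a non-empty compact convex set. Suppose that $C=-C$ and $w_C(X)>n-1$, or that $w_C(X)>2(n-1)$. Then there exist $i$ and $y\in X$ such that $\lambda_i\ge\lambda_j$ on $y+C$ for all $j$.
\end{proposition}

\begin{proof}
Suppose not. Then $n\ge2$. Let $u_{ij}$ be the gradient of $\lambda_j-\lambda_i$. For each $i$, the image of $X$ under the affine map
\[
y\mapsto\big(\lambda_j(y)-\lambda_i(y)+h_C(u_{ij})\big)_{j\ne i}
\]
misses the closed negative orthant. By strict separation there are $p_{ij}\ge0$ with $p_{ii}=0$ and $\sum_jp_{ij}=1$ such that
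\begin{equation}\label{eq:certificate}
\sum_jp_{ij}\big(\lambda_j(y)-\lambda_i(y)+h_C(u_{ij})\big)>0\qquad\text{for all }y\in X .
\end{equation}

Let $I$ be a closed irreducible class of the Markov chain $(p_{ij})$. It has $k\ge2$ elements and carries a positive stationary distribution $\pi$. From now on all indices lie in $I$. The numbers $f_{ij}=\pi_ip_{ij}$ satisfy the assumptions of the previous subsection. Put
\[
\beta_i=\sum_jf_{ij}h_C(u_{ij}),\qquad \alpha=\sum_i\beta_i,\qquad z(y)=\beta-L\lambda(y),
\]
where $\lambda(y)=(\lambda_i(y))_{i\in I}$. For $y\in X$, the entries of $z(y)$ are positive by \eqref{eq:certificate}, and their sum is $\alpha$. In particular $\alpha>0$.

Let $y,y'\in X$. Since $L(\lambda(y)-\lambda(y'))=z(y')-z(y)$, the vectors $\lambda(y)-\lambda(y')$ and $Z(z(y')-z(y))$ differ by a constant vector. Pairing with $e_i-e_j$ and using Lemma \ref{lem:foster}(i), we obtain
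\[
\langle u_{ij},\,y'-y\rangle=\langle\varphi^{ij},\,z(y')-z(y)\rangle\le\alpha R_{ij}.
\]
Thus $b_X(u_{ij})\le\alpha R_{ij}$. By Lemma \ref{lem:foster}(ii),
\[
w_C(X)\sum_{i,j}f_{ij}\,b_C(u_{ij})\ \le\ \sum_{i,j}f_{ij}\,b_X(u_{ij})\ \le\ 2(n-1)\alpha .
\]
The sum on the left is at least $\alpha$ because $0\in C$, and it equals $2\alpha$ if $C=-C$. In both cases this contradicts the assumption on $w_C(X)$.
\end{proof}

\subsection{Arbitrary rank}

\begin{theorem}\label{thm:regular}
Let $K_1,\dots,K_n$ be a regular partition, of any rank, of a convex body $K\subseteq\R^d$. Let $m_1,\dots,m_n\ge1$ and $M=m_1+\dots+m_n$. If $C$ is centrally symmetric, then
\[
\max_i\,r_C(K_i,m_i)\ \ge\ r_C(K,M).
\]
For an arbitrary convex body $C$, the left-hand side is at least $r_C(K,2M-1)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:refine} and \ref{lem:basic}(ii), we may assume that all $m_i=1$. Let the partition be defined by exactly $n$ maps $\Lambda_i=(\Lambda_i^1,\dots,\Lambda_i^N)$. Take $0<\rho<r_C(K,n)$ in the symmetric case, and $0<\rho<r_C(K,2n-1)$ otherwise. By Lemma \ref{lem:basic}(i), Proposition \ref{prop:rankone} applies to $X=K\ominus\rho C$ and the body $\rho C$.

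As in \cite{AK}, consider $\lambda_i^\eps=\sum_{q}\eps^q\Lambda_i^q$ for $\eps>0$. We get an index $i$ and a point $y_\eps\in X$ such that $\lambda_j^\eps-\lambda_i^\eps\le0$ on $y_\eps+\rho C$ for all $j$. Along some sequence $\eps\to0$, the index $i$ is constant and $y_\eps$ converges to a point $y\in X$. For $j\neq i$, the function $\lambda_j^\eps-\lambda_i^\eps$, divided by a suitable power of $\eps$, converges to $\ell_{ij}$. Hence $y+\rho C\subseteq K\cap V_i=K_i$, and $r_C(K_i)\ge\rho$.
\end{proof}

For symmetric $C$ and $m_i=1$, the bound is attained by the parallel cuts of Lemma \ref{lem:slabs}. It can also be attained by partitions which have no first cut.

\begin{example}
Let $K=\conv\{e_1,\dots,e_n\}$, considered in its affine span, and let $C=K-K$. Then $K\ominus\rho C$ is a translate of $(1-n\rho)K$, so $r_C(K,n)=1/(3n-2)$. The pyramids $K_i=\{x\in K\mid x_i\le x_j\text{ for all }j\}$ form a regular partition of rank one. A point $y$ with coordinate sum $1$ satisfies $y+\rho C\subseteq K_i$ if and only if $y_i\ge\rho$ and $y_j\ge y_i+2\rho$ for $j\ne i$. Hence $r_C(K_i)=1/(3n-2)$.
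\end{example}

\section{Convex partitions in the Euclidean plane}\label{sec:plane}

In this section $d=2$ and $C=B$ is the unit disc. We write $r(K)$ and $r(K,n)$ for $r_B(K)$ and $r_B(K,n)$. Note that $2w_B(X)$ is the usual minimal width of $X$.

\subsection{Nodes, walls and admissible shifts}\label{sub:shifts}
Let $K$ be a convex polygon, and let $K_1,\dots,K_k$ be a convex partition of $K$. The pieces are polygons. Indeed, choosing a separating line for each pair of pieces encloses the $K_i$ in polygons inside $K$ with pairwise disjoint interiors. Comparing areas shows that these polygons are the $K_i$.

A \emph{node} is a vertex of some piece. The nodes cut the boundaries of the pieces into \emph{edges}. An edge either lies in $\partial K$, or is the intersection of two pieces; in the second case it is called a \emph{wall}. There are as many nodes as edges on $\partial K$, so Euler's formula gives
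\begin{equation}\label{eq:euler}
\#\{\text{walls}\}-\#\{\text{interior nodes}\}=k-1 .
\end{equation}
For an edge $e$ of $K_i$, let $\nu_{i,e}$ be the outer unit normal and $c_{i,e}=h_{K_i}(\nu_{i,e})$. For a wall $e=K_i\cap K_j$ we replace the index $(i,e)$ by $ij$. Thus $\nu_{ji}=-\nu_{ij}$ and $c_{ji}=-c_{ij}$.

Let $v$ be a node, and let $K_{i_1},\dots,K_{i_s}$ be the pieces containing $v$, in counterclockwise order. If $v$ is an interior node, then $s\ge3$ and the indices are read modulo $s$. Let $d_q$ be the unit vector pointing from $v$ along the wall $K_{i_q}\cap K_{i_{q+1}}$. Rotating $d_q$ counterclockwise by a right angle gives $\nu_{i_qi_{q+1}}$. We attach a coefficient $a_q\ge 0$ to each of these walls, distinguishing three types of nodes.
\begin{itemize}
\item[(a)] The node $v$ is interior and all angles at $v$ are less than $\pi$. Then the origin is interior to $\conv\{d_1,\dots,d_s\}$, and we choose $a_q>0$ with $\sum_qa_qd_q=0$.
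\item[(b)] The node $v$ is interior and one piece, say $K_{i_1}$, has angle $\pi$ at $v$. We put $a_1=a_s=1$ and $a_q=0$ otherwise. Again $\sum_qa_qd_q=0$.
\item[(c)] The node $v$ lies on $\partial K$. We put $a_1=\dots=a_{s-1}=1$.
\end{itemize}
We also write $a_{v,e}$ for the coefficient of the wall $e$ at $v$.

\begin{definition}
A \emph{shift} is a family $t$ of real numbers $t_{ij}=-t_{ji}$, indexed by the ordered pairs of pieces sharing a wall. It is \emph{admissible} if
\[
A_v(t):=\sum_{q=1}^sa_q\,t_{i_qi_{q+1}}=0\qquad\text{for every interior node }v .
\]
\end{definition}

\begin{example}\label{ex:dilation}
The shift $t_{ij}=c_{ij}$ is admissible, because $c_{i_qi_{q+1}}=\langle\nu_{i_qi_{q+1}},v\rangle$ and $\sum_qa_q\nu_{i_qi_{q+1}}=0$.
\end{example}

The partition need not be regular (Example \ref{ex:pinwheel}). Near each node, however, it is regular of rank at most two, and this allows us to deform it.

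\begin{lemma}\label{lem:deform}
Let $t$ be admissible, and put $\ell^\eps_{ij}(x)=\langle\nu_{ij},x\rangle-c_{ij}-\eps t_{ij}$. For all small $\eps>0$ there is a convex partition $K_1^\eps,\dots,K_k^\eps$ of $K$ such that $\ell_{ij}^\eps\le0$ on $K_i^\eps$ for every wall $K_i\cap K_j$.
\end{lemma}

\begin{proof}
If a side of $K_i$ does not lie in $\partial K$, then the nodes in its relative interior have type (b). By admissibility, all walls on this side give the same function $\ell^\eps_{ij}$. We call it a \emph{side function} of $K_i$.

At each node $v$ we attach affine maps $\Lambda_1^\eps,\dots,\Lambda_s^\eps$ to the pieces $K_{i_1},\dots,K_{i_s}$. For types (a) and (c) they are real-valued and given by
\[
\Lambda_1^\eps=0,\qquad \Lambda^\eps_{q+1}-\Lambda^\eps_q=a_q\,\ell^\eps_{i_qi_{q+1}} .
\]
For type (a) these relations close up cyclically, by admissibility and Example \ref{ex:dilation}. For type (b) the maps take values in $\R^2$. We put $\Lambda_1^\eps=(0,0)$ and $\Lambda_q^\eps=(\ell^\eps_{i_1i_2},\mu_q^\eps)$ for $2\le q\le s$, where $\mu_2^\eps=0$ and $\mu^\eps_{q+1}-\mu^\eps_q=\ell^\eps_{i_qi_{q+1}}$ for $2\le q<s$.

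Consider types (a) and (c) at $\eps=0$, and let $T_q$ be the cone with apex $v$ spanned by $K_{i_q}$. The function equal to $\Lambda^0_q$ on $T_q$ is continuous on the convex set $\bigcup_qT_q$, and it has a strictly convex bend along each wall. So it is convex and equals $\max_q\Lambda_q^0$. The set where it agrees with $\Lambda^0_q$ is convex and does not extend across a wall of $T_q$, so this set is exactly $T_q$. For type (b), the same argument applies to $\mu_2^0,\dots,\mu_s^0$ on the half-plane $T_2\cup\dots\cup T_s$. In all cases the maps at $v$ have distinct linear parts, which do not depend on $\eps$.

Let $V^\eps_{v,i}$ be the cell \eqref{eq:cells} of the map attached to $K_i$ at $v$. For fixed $v$, these cells cover the plane and have pairwise disjoint interiors. By the previous paragraph, the affine functions defining $V^\eps_{v,i}$ have two properties.
\begin{itemize}
\item[(1)] They include positive multiples of the side functions of all sides of $K_i$ which contain $v$ and do not lie in $\partial K$.
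\item[(2)] Each of them is either a positive multiple of such a side function, or at $\eps=0$ it vanishes at $v$ and is negative on $K_i\setminus\{v\}$.
\end{itemize}

Define $K_i^\eps=K\cap\bigcap_{v\in K_i}V^\eps_{v,i}$, where $v$ runs over the nodes in $K_i$. Then $K_i^0=K_i$, and the required inequalities hold by (1).

Fix $x\in K$, and consider a small neighborhood of $x$ and small $\eps$. If $x\notin K_i$, then $K_i^\eps$ misses this neighborhood. If $x\in K_i$, then only those defining functions of $K_i^\eps$ matter which vanish at $x$ for $\eps=0$. By (1) and (2), there are three cases.
\begin{itemize}
\item If $x$ is a node, the sets $K_i^\eps$ agree near $x$ with the sets $K\cap V_{x,i}^\eps$.
\item If $x$ lies in the relative interior of a wall, they agree near $x$ with two complementary half-planes.
\item Otherwise $x$ lies in a single piece $K_i$, and $K_i^\eps$ agrees with $K$ near $x$.
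\end{itemize}
By compactness, for small $\eps$ the sets $K_i^\eps$ cover $K$ and have non-empty, pairwise disjoint interiors.
\end{proof}

\subsection{Optimal partitions are in equilibrium}
Fix $n$. A convex partition of $K$ into at most $n$ pieces is \emph{optimal} if it minimizes the largest inradius among all such partitions.

\begin{lemma}\label{lem:exist}
An optimal partition exists.
\end{lemma}

\begin{proof}
Take a minimizing sequence, and pad each partition to $n$ sets with points of $K$. By the Blaschke selection theorem we may assume that all $n$ sets converge. The limits cover $K$. If a limit contains a disc, then every smaller concentric disc eventually lies in the approximating sets. Hence the limits have pairwise disjoint interiors, and their inradii do not exceed the infimum. The limits with non-empty interior still cover $K$, and they form an optimal partition.
\end{proof}

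From now on $K_1,\dots,K_k$ is optimal and $\rho=\max_ir(K_i)$. For an edge $e\subseteq\partial K$ we drop the index of the piece.

\begin{proposition}\label{prop:stress}
There are numbers $f_{i,e}\ge0$, for the edges $e$ of each piece $K_i$, and real numbers $\omega_v$ for the nodes $v$, with $\omega_v=0$ on $\partial K$, such that the following holds.
\begin{itemize}
\item[(i)] $\sum_ef_{i,e}\nu_{i,e}=0$ for every $i$.
\item[(ii)] If the wall $e$ runs from $v$ to $v'$, with $K_i$ on its left and $K_j$ on its right, then $f_{ij}-f_{ji}=\omega_{v'}a_{v',e}-\omega_va_{v,e}$.
\item[(iii)] Some edge $e\subseteq\partial K$ has $f_e>0$.
\item[(iv)] Let $F$ be the sum of $f_{ij}+f_{ji}$ over all walls, and let $X=K\ominus\rho B$. Then
\[
\sum_{e\subseteq\partial K}f_e\,h_X(\nu_e)\le\rho F .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The inradius of $K_i$ is the largest $r$ such that some $y$ satisfies $\langle\nu_{i,e},y\rangle+r\le c_{i,e}$ for all edges $e$ of $K_i$. By linear programming duality there are $\xi_{i,e}\ge0$ with
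\[
\sum_e\xi_{i,e}=1,\qquad\sum_e\xi_{i,e}\nu_{i,e}=0,\qquad\sum_e\xi_{i,e}c_{i,e}=r(K_i).
\]
Put $L_i(t)=\sum_j\xi_{ij}t_{ij}$, the sum being over the walls of $K_i$. For admissible $t$, the same multipliers show that the pieces of Lemma \ref{lem:deform} satisfy $r(K_i^\eps)\le r(K_i)+\eps L_i(t)$. By optimality, no admissible $t$ has $L_i(t)<0$ for all $i$.

The admissible shifts form a vector space. By Gordan's theorem there are $\pi_i\ge0$, not all zero, such that $\sum_i\pi_iL_i$ vanishes on it. Therefore
\[
\sum_i\pi_iL_i=\sum_{v\text{ interior}}\omega_vA_v
\]
for suitable real numbers $\omega_v$. Put $f_{i,e}=\pi_i\xi_{i,e}$. Then (i) is clear.

For (ii), evaluate the last identity on the shift with $t_{ij}=-t_{ji}=1$ and all other entries zero. In counterclockwise order, $K_j$ precedes $K_i$ at $v$, and $K_i$ precedes $K_j$ at $v'$. This gives the signs in (ii).

Evaluating $\sum_i\pi_iL_i$ on the admissible shift of Example \ref{ex:dilation} gives $\sum_{i,j}f_{ij}c_{ij}=0$. Hence
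\[
\sum_{e\subseteq\partial K}f_e\,h_K(\nu_e)=\sum_i\pi_i\,r(K_i)\le\rho\sum_i\pi_i=\rho\Big(F+\sum_{e\subseteq\partial K}f_e\Big).
\]
The second expression is positive, which proves (iii). The set $X$ is non-empty and $h_X(\nu_e)+\rho\le h_K(\nu_e)$, which proves (iv).
\end{proof}

\subsection{The reciprocal figure}
A \emph{corner} is a pair $(i,v)$, where $v$ is a node lying in $K_i$.

\begin{lemma}\label{lem:reciprocal}
One can assign a point $p(i,v)\in\R^2$ to each corner so that the following holds. Let $e$ be an edge running from $v$ to $v'$, with unit direction $\tau$ and with $K_i$ on its left. Then
\begin{equation}\label{eq:along}
p(i,v')-p(i,v)=f_{i,e}\,\tau .
\end{equation}
If moreover $e$ is a wall with $K_j$ on its right, then
\begin{equation}\label{eq:across}
p(i,v)-p(j,v)=\omega_v\,a_{v,e}\,\tau .
\end{equation}
\end{lemma}

\begin{proof}
Thicken each wall to a quadrilateral and each interior node to a polygon. Together with the pieces, this gives a cell decomposition of a disc. Its vertices are the corners, and \eqref{eq:along} and \eqref{eq:across} prescribe the increment of $p$ along each of its edges. As the disc is simply connected, it suffices to check that the increments add up to zero around each cell.

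For a piece, this is Proposition \ref{prop:stress}(i), rotated by a right angle. For an interior node, the sum is $\omega_v\sum_qa_qd_q=0$. For a wall, going through the corners $(i,v),(i,v'),(j,v'),(j,v)$ and back to $(i,v)$ gives
\[
(f_{ij}-\omega_{v'}a_{v',e}-f_{ji}+\omega_va_{v,e})\,\tau,
\]
which vanishes by Proposition \ref{prop:stress}(ii).
\end{proof}

In the notation of Section \ref{sub:shifts}, relation \eqref{eq:across} reads
\begin{equation}\label{eq:node}
p(i_{q+1},v)-p(i_q,v)=\omega_v\,a_q\,d_q .
\end{equation}
At a node $v\in\partial K$ all corners therefore have the same image $p(v)$. Let $P$ be the convex hull of these points $p(v)$, and let $\delta$ be its diameter. By Proposition \ref{prop:stress}(iii), $\delta>0$.

\begin{lemma}\label{lem:maximum}
All points $p(i,v)$ lie in $P$.
\end{lemma}

\begin{proof}
Let $u$ be a linear form which is non-constant on every edge. Such forms are dense, so it suffices to show that $u\circ p$ attains its maximum at a corner on $\partial K$. Call a corner \emph{maximal} if $u\circ p$ attains its maximum there. Choose a maximal corner $(i,v)$ with $u(v)$ as large as possible.

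If $(j,v)$ is any maximal corner at $v$, then $v$ maximizes $u$ on $K_j$. Otherwise some edge of $K_j$ joins $v$ to a node $v'$ with $u(v')>u(v)$. By \eqref{eq:along}, $p(j,v')-p(j,v)$ is a non-negative multiple of $v'-v$. So $(j,v')$ is maximal, contrary to the choice of $v$.

Suppose that $v$ is an interior node, and let $(i_q,v)$ be maximal. By the previous paragraph, $u(d_{q-1})<0$ and $u(d_q)<0$. By \eqref{eq:node}, the corner $(i_{q+1},v)$ is maximal if $\omega_v\le0$, and the corner $(i_{q-1},v)$ is maximal if $\omega_v\ge0$. Going around $v$, we find that all corners at $v$ are maximal. Then $v$ maximizes $u$ on every piece containing it, which is impossible for an interior point of $K$.
\end{proof}

The next estimate is the analogue of Pinchasi's inequality \cite{P,AG} for the possibly degenerate polygons with vertices $p(i,v)$. Following \cite{AG}, we compare the figure with a body of constant width.

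\begin{proposition}\label{prop:length}
$F\le2(k-1)\,\delta$.
\end{proposition}

\begin{proof}
Every planar set of diameter $\delta$ lies in a convex body of constant width $\delta$ \cite{BF}. Choose such a body $D\supseteq P$. Let $e=K_i\cap K_j$ be a wall leaving the node $v$ in the unit direction $\tau$. Put
\[
z(e,v)=\tfrac12\big(p(i,v)+p(j,v)\big),\qquad g(e,v)=h_D(-\tau)+\langle\tau,z(e,v)\rangle .
\]
By Lemma \ref{lem:maximum} we have $z(e,v)\in D$, so $g(e,v)\ge0$. If $v'$ is the other end of $e$, then \eqref{eq:along} gives $z(e,v')-z(e,v)=\frac12(f_{ij}+f_{ji})\tau$. Therefore
\begin{equation}\label{eq:wall}
\tfrac12(f_{ij}+f_{ji})=\delta-g(e,v)-g(e,v').
\end{equation}

Now let $v$ be an interior node. Write $p_q=p(i_q,v)$, and let $z_q$ and $g_q$ be the values of $z$ and $g$ at $v$ for the wall with direction $d_q$. We claim that
\[
\sum_qa_q\langle d_q,z_q\rangle=0 .
\]
If $\omega_v=0$, then all $z_q$ coincide, and the claim follows from $\sum_qa_qd_q=0$. If $\omega_v\ne0$, then \eqref{eq:node} gives $\omega_va_q\langle d_q,z_q\rangle=\frac12(|p_{q+1}|^2-|p_q|^2)$, and the sum telescopes.

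Let $a_l>0$ be the largest of the $a_q$. Since $\sum_{q\ne l}a_q(-d_q)=a_ld_l$ and $h_D$ is sublinear, we get
\[
a_l\sum_qg_q\ \ge\ \sum_qa_qg_q\ =\ \sum_qa_qh_D(-d_q)\ \ge\ a_l\big(h_D(-d_l)+h_D(d_l)\big)=a_l\,\delta .
\]
So $\sum_qg_q\ge\delta$ at every interior node. Summing \eqref{eq:wall} over all walls and using \eqref{eq:euler} gives $F/2\le(k-1)\delta$.
\end{proof}

\subsection{Parallel cuts are optimal}

\begin{theorem}\label{thm:plane}
Let $K_1,\dots,K_n$ be any convex partition of a convex body $K$ in the Euclidean plane, and let $m_1,\dots,m_n\ge1$. Then
\[
\max_i\,r(K_i,m_i)\ \ge\ r(K,m_1+\dots+m_n).
\]
In particular, among all convex partitions of $K$ into $n$ pieces, the largest inradius is minimized by equally spaced parallel cuts, and the minimum is $r(K,n)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:refine} and \ref{lem:slabs}, it suffices to show, for every $n$, that a convex partition into at most $n$ pieces has a piece of inradius at least $r(K,n)$. Such a partition restricts to a convex partition of any polygon contained in $K$, and restricting does not increase the inradii. By Lemma \ref{lem:basic}(ii) we may thus assume that $K$ is a polygon. By Lemma \ref{lem:exist} we may assume that the partition is optimal. We use the notation introduced above.

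Choose nodes $v,v'\in\partial K$ with $|p(v')-p(v)|=\delta$. They divide the edges in $\partial K$ into two arcs. By \eqref{eq:along}, the sums $\sum f_e\nu_e$ over the two arcs are $u$ and $-u$, where $u$ is obtained by rotating $p(v')-p(v)$ by a right angle. The sublinearity of $h_X$, Proposition \ref{prop:stress}(iv) and Proposition \ref{prop:length} give
\[
2\delta\,w_B(X)\ \le\ h_X(u)+h_X(-u)\ \le\sum_{e\subseteq\partial K}f_e\,h_X(\nu_e)\ \le\ \rho F\ \le\ 2(n-1)\rho\,\delta .
\]
Since $\delta>0$, we obtain $w_B(K\ominus\rho B)\le(n-1)\rho$. By Lemma \ref{lem:basic}(i), this means that $\rho\ge r(K,n)$.
\end{proof}

\begin{corollary}\label{cor:number}
Let $K$ be a planar convex body and $0<\rho\le r(K)$. The least number of pieces in a convex partition of $K$ with all inradii at most $\rho$ is $1+\lceil w_B(K\ominus\rho B)/\rho\rceil$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:plane}, $n$ pieces suffice if and only if $r(K,n)\le\rho$. By Lemma \ref{lem:basic}(i), this is equivalent to $w_B(K\ominus\rho B)\le(n-1)\rho$.
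\end{proof}

\begin{remark}
By affine invariance, Theorem \ref{thm:plane} holds whenever $C$ is an ellipse. The step which we cannot extend to other norms is the telescoping sum in the proof of Proposition \ref{prop:length}.
\end{remark}

\section{Coverings}\label{sec:cover}

In this section $B$ is the Euclidean unit ball of $\R^d$, and we again drop it from the notation for inradii. Kadets' theorem holds for overlapping convex sets. The inequality \eqref{eq:problem} does not.

\begin{proposition}\label{prop:cover}
For all $n\ge2$ and $k\ge1$, there is a convex body $K\subseteq\R^{nk}$ which is a union of $n$ convex bodies of inradius at most $1$, and which satisfies
\[
r(K,n)\ \ge\ \frac{\sqrt{nk}}{\sqrt k+n-1}.
\]
The right-hand side exceeds $1$ for $n=2$ and $k=6$, and it tends to $\sqrt n$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Let $\Delta\subseteq\R^k$ be a regular simplex with center $0$ and inradius $1$. Let $\nu_0,\dots,\nu_k$ be its outer unit normals, and put $\gamma(x)=\max_a\langle\nu_a,x\rangle$. Define
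\[
K=\Big\{(x_1,\dots,x_n)\in(\R^k)^n\ \Big|\ \sum_i\gamma(x_i)\le n\Big\}.
\]
This body is the union of the sets $K\cap\{x_i\in\Delta\}$. Each of them projects orthogonally into $\Delta$, so it has inradius at most $1$.

The body $K$ is given by the inequalities $\langle(\nu_{a_1},\dots,\nu_{a_n}),x\rangle\le n$, whose normals all have length $\sqrt n$. Hence $K\ominus\rho B=(1-\rho/\sqrt n)K$ for $\rho<\sqrt n$.

The vertices of $\Delta$ have length $k$. By symmetry, the values of a unit linear form on them have mean $0$ and variance $k$, so their range is at least $2\sqrt k$. Now $K$ contains $n\Delta$ in each of the $n$ factors, and a unit vector of $(\R^k)^n$ has a component of length at least $1/\sqrt n$. Therefore $w_B(K)\ge\sqrt{nk}$, and
\[
w_B(K\ominus\rho B)\ge(\sqrt n-\rho)\sqrt k .
\]
This exceeds $(n-1)\rho$ whenever $\rho<\sqrt{nk}/(\sqrt k+n-1)$. Lemma \ref{lem:basic}(i) completes the proof.
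\end{proof}

\begin{remark}
These $n$ sets cover $K$ but not $\R^{nk}$. The proposition therefore does not decide the covering version of \cite[Problem 7.2]{B14}, in which the $n$ sets must cover the whole space.
\end{remark}

\end{document}
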